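\documentclass[10pt,oneside,openany]{memoir}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{defn}{Definition}[chapter]
\newtheorem{lem}{Lemma}[chapter]
\newtheorem{prop}{Proposition}[chapter]
\newtheorem{cor}{Corollary}[chapter]
\theoremstyle{definition}
\newtheorem*{demo}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal{N}}

\title{A CASE FOR THE SPECTRAL ACTION: FINITE INDEFINITE SPECTRAL TRIPLES, THE CONTINUUM LIMIT, AND THE LORENTZIAN STANDARD MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

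\begin{document}
\maketitle
\tableofcontents*

\chapter{Introduction}

The spectral action $\Tr f(D^2/\Lambda^2)$ of Chamseddine and Connes \cite{CC,CCM} extracts gravity, gauge fields and the Higgs potential from the eigenvalues of one operator. It was designed for compact Riemannian manifolds, where the Dirac operator $D$ is self-adjoint and elliptic. On a spacetime, $D$ is neither, and the trace does not exist. We begin with a short account of what is known.

On the algebraic side, Strohmaier \cite{Str} and Barrett \cite{Bar} brought indefinite products into noncommutative geometry. In 2018, Bizi \cite{Bizi} built the Standard Model from an Indefinite Spectral Triple (IST), but had to use the Connes--Lott action, which does not contain gravity. Chapter 6 of his thesis explains why. He regularizes the spectral action on a flat lattice, finds a power divergence as the spacing $a$ tends to zero, and conjectures that the divergence survives the subtraction of a background geometry. Other approaches pass through Euclidean signature \cite{DKL,DFLM}.

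On the analytic side, Dang and Wrochna \cite{DW}, building on Vasy's work \cite{Vasy}, found the scalar curvature in the residues of complex powers of the wave operator; see also \cite{WZ}. Dang, Vasy and Wrochna \cite{DVW} treated Dirac operators on small perturbations of Minkowski space, and Sadat Kyaee \cite{SK} extended their residue formula to all signatures. The papers \cite{DW,DVW} also give large-$\Lambda$ expansions for special cut-off functions. These results concern the diagonal values of kernels in the continuum. They leave open whether the Chamseddine--Connes sum over eigenvalues, once regularized, has a limit, and whether such a limit remembers the regularization.

We answer both questions. Let $D$ and $D'$ be Lorentzian Dirac operators, with gauge and Higgs fields, which differ in a compact region. No smallness is assumed. We put them on a lattice which respects causality, and subtract their spectral actions. In dimension four, Theorem \ref{Main} says the following.
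\begin{enumerate}
\item Bizi's conjecture is true for the usual positive cut-offs. The subtraction leaves divergences in $a^{-2}$, $a^{-1}$ and $\log a$, and we compute the coefficient of the logarithm.
\item Every divergence is proportional to one of two moments of $f$. The continuum limit exists for all our geometries and all $\Lambda$ \emph{if and only if}
\begin{equation*}
\int_\R f(u)\,du=\int_\R uf(u)\,du=0 .
\end{equation*}
No counterterm or Wick rotation is then needed.
\item The limit does not depend on the discretization. It is exactly invariant under diffeomorphisms and gauge transformations, at each finite $\Lambda$.
\item Its expansion at large $\Lambda$ is the Lorentzian action of gravity coupled to gauge and Higgs fields. For the finite triple of \cite{Bizi}, this is the bosonic Standard Model coupled to gravity.
\end{enumerate}
For instance, the Gaussian action $S_a(\Lambda)$ diverges, but $4S_a(\Lambda)-S_a(2\Lambda)$ converges. For a pure Dirac operator, its limit is a multiple of the Einstein--Hilbert action up to $O(\Lambda^{-2})$, with no cosmological term.

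Several ideas come from elsewhere. The moment conditions are analogous to the sum rules of Pauli and Villars \cite{PV}, and doublers are removed by a variant of Wilson's term \cite{Wil}. Our resolvent estimate combines Doi's multiplier \cite{Doi} with Sobolev orders that vary along null rays, as in \cite{GHV,Vasy,DVW}. The short-time trace formula is classical \cite{DS}; see \cite{KRR} for difference operators. Logarithms at indefinite critical levels appear in \cite{BPU}. Our main task is to control all frequencies up to $1/a$ at once, for operators which are not self-adjoint.

Chapter 2 defines the lattice action and states the main theorem. Chapter 3 proves a resolvent estimate which is uniform in $a$. In chapter 4 we compute the action in a bounded region, and in chapter 5 we remove this localization. Chapter 6 gives the physical consequences.

\chapter{The Spectral Action on a Lattice}

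This chapter introduces our spacetimes and their discretizations. We then show that Dirac operators have such discretizations within the category of ISTs, and state our result.

\section{Admissible Operators and Causal Discretizations}

We work on $\R^d$, with $d=2n\geq4$ and $x=(t,x')$, $t=x^0$. Metrics have signature $(+-\cdots-)$. We write $\Op$ for Weyl quantization, and $C_b^\infty$ for the functions which are bounded with all their derivatives. Fix $\vartheta>0$ and let $b=\langle t\rangle^{-1-\vartheta}$. A function is \emph{decaying} if it is $O(b)$ together with all its derivatives. No decay in space is required.

\begin{defn}
An operator $P=\Op(g^{\mu\nu}\xi_\mu\xi_\nu+V^\mu\xi_\mu+V)$ on $\mathbb C^r$-valued functions is admissible if:
\begin{itemize}
\item its coefficients are in $C_b^\infty$, and $\partial g^{\mu\nu}$ and the matrices $V^\mu$ are decaying;
\item $g^{\mu\nu}(x)$ stays in a compact set of real Lorentzian matrices with $g^{00}>0$.
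\end{itemize}
\end{defn}

The main example is $P=D^2$, where
\begin{equation}
D=i\gamma^\mu\nabla_\mu+\chi_M\otimes\Phi ,\qquad\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}.
\label{Dirac}
\end{equation}
Here $\nabla$ contains the spin connection and a gauge field, $\chi_M$ is the chirality, and $\Phi$ is a matrix-valued Higgs field. We let $D$ act on half-densities, in an orthonormal frame. It then reads $D=\Op(c^\mu\xi_\mu+B)$ with $c^\mu=-\gamma^\mu$. We call $D$ admissible if $g$ is as above, the frame and $\Phi$ are in $C_b^\infty$, and the derivatives of the frame and the gauge potential are decaying. In that case $\{c^\mu,B\}$ is decaying, so $D^2$ is admissible.

Take any metric on $\R^d$ for which $dt$ is timelike, and any gauge and Higgs fields. On a given compact set, they agree with an admissible configuration: outside that set, interpolate the lapse, shift, spatial metric and fields with constant vacuum values. Arbitrarily strong fields are thus allowed.

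\begin{defn}\label{Causal}
A causal discretization of an admissible operator $P$ is a family
\begin{equation*}
P_a=\Op\big(a^{-2}p_0(x,a\xi)+a^{-1}p_1(x,a\xi)+p_2(x,a\xi,a)\big),\qquad0<a\leq1,
\end{equation*}
where the $p_i$ are matrix-valued trigonometric polynomials in $\xi$, with coefficients in $C_b^\infty(\R^d\times[0,1])$, such that:
\begin{enumerate}
\item the symbol of $P_a$ converges pointwise to that of $P$ as $a\to0$;
\item $p_0$ is real and scalar, and the coefficients of $\partial_xp_0$ and $p_1$ are decaying;
\item $|p_0|+|\xi|\,|\partial_{\xi_0}p_0|\geq c|\xi|^2$ on $\R^d\times[-\pi,\pi]^d$, for some $c>0$.
\end{enumerate}
\end{defn}

Each $P_a$ is a finite difference operator. We let it act on $\mathcal H_a=\ell^2(a\Z^d,\mathbb C^r)$, each site having mass $a^d$. We also put $\mathcal H_0=L^2(\R^d,\mathbb C^r)$, and let $P_0$ be the closure of $P$ on $C_c^\infty$. The positive inner product $\langle\cdot,\cdot\rangle$ of these spaces is linear in its second argument.

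The third condition says that lattice light rays keep moving in time. A lattice with time step $\kappa a$ becomes cubic in the coordinate $t/\kappa$, so it is covered by the definition. For the flat scalar wave operator, the condition is then the Courant--Friedrichs--Lewy inequality $\kappa^2(d-1)<1$. The flat computation in \cite{Bizi} uses $\kappa=1$; we need a shorter time step.

\section{Lattice Dirac Operators}

Let $\chi$ be a constant grading which anticommutes with $D$. We use the generators
\begin{equation*}
\gamma_+=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma_-=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\end{equation*}
of $\mathrm{Cl}(1,1)$, and the functions
\begin{equation*}
s_0=\frac{\sin\kappa\xi_0}{\kappa},\qquad s_j=\sin\xi_j,\qquad w_0=\frac{1-\cos\kappa\xi_0}{\kappa},\qquad w=\sum_{j\geq1}(1-\cos\xi_j).
\end{equation*}
On the lattice $a(\kappa\Z\times\Z^{d-1})$ we define
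\begin{equation}
D_a=\Op\Big(a^{-1}\big[c^\mu s_\mu\otimes1+\chi\otimes(\gamma_+w_0+\gamma_-w)\big](x,a\xi)+B\otimes1\Big).
\label{Wilson}
\end{equation}

\begin{prop}\label{WilsonProp}
If $D$ is admissible and $\kappa$ is small enough, then $D_a^2$ is a causal discretization of $D^2\otimes1_2$.
\end{prop}

\begin{demo}
The first condition is clear. The Clifford relations give $p_0=g^{\mu\nu}s_\mu s_\nu+w_0^2-w^2$. Every term of $p_1$ contains $\partial c^\mu$ or $\{c^\mu,B\}$. This proves the second condition.

Since $p_0=g^{\mu\nu}\xi_\mu\xi_\nu+O(|\xi|^4)$ and $dt$ is timelike, the third condition holds near $\xi=0$. By compactness, it remains to see that $\partial_{\xi_0}p_0\neq0$ at the other zeros of $p_0$. Let $\varrho^2=w^2+\sum_{j\geq1}s_j^2$. At a zero we have $s_0^2+w_0^2\leq C\varrho^2$, with $C$ independent of $\kappa$. The left side equals $4\kappa^{-2}\sin^2(\kappa\xi_0/2)$. For $|\kappa\xi_0|\leq\pi$, this gives $|\xi_0|\leq C\varrho$ and $w_0\leq C\kappa\varrho^2$. In particular $\varrho=0$ forces $\xi=0$.

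The matrix $k^{ij}=g^{0i}g^{0j}/g^{00}-g^{ij}$ is positive definite. Hence, at a zero and for small $\kappa$,
\begin{equation*}
(g^{0\mu}s_\mu)^2=g^{00}\big(k^{ij}s_is_j+w^2-w_0^2\big)\geq c\varrho^2 .
\end{equation*}
Therefore $\partial_{\xi_0}p_0=2g^{0\mu}s_\mu\cos\kappa\xi_0+2w_0\sin\kappa\xi_0$ has modulus at least $c'\varrho-C\kappa^2\varrho^3$. As $\varrho$ is bounded, this is positive for small $\kappa$.
\qed
\end{demo}

This construction respects the axioms of an IST \cite[\S5.1]{Bizi}. Suppose that $D$ is Krein-symmetric, odd, and commutes with a charge conjugation $J$. In an orthonormal frame the Krein form and $J$ are constant, so these properties survive the replacement of derivatives by symmetric differences. Now take the graded tensor product with the spinors of $\mathrm{Cl}(1,1)$. By \cite[\S5.3]{Bizi}, the operators $1\hat\otimes\gamma_\pm=\chi\otimes\gamma_\pm$ have the same three properties. So does $D_a$, since $w_0$ and $w$ are real and even.

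\section{The Main Theorem}

\begin{defn}
A cut-off is an entire function $f$ which decreases faster than any power in some double sector $|\im z|\leq\delta|\re z|$, $\delta>0$. We write
\begin{equation*}
f_\Lambda(z)=f(z/\Lambda^2),\qquad\mu_j(f)=\int_\R u^jf(u)\,du .
\end{equation*}
We say that $f$ is balanced if $\mu_0(f)=\dots=\mu_{n-1}(f)=0$.
\end{defn}

Polynomials times Gaussians are cut-offs, and their $n$-th derivatives are balanced. Let $P$ and $P'$ be admissible operators which agree outside a compact set. Choose causal discretizations whose symbols agree for $x$ outside a fixed compact set. The \emph{subtracted spectral action} is
\begin{equation}
S_a(f,\Lambda)=\Tr\big(f_\Lambda(P_a)-f_\Lambda(P'_a)\big).
\end{equation}
It is well defined, because $P_a$ and $P'_a$ are bounded and their difference has finite rank.

If the background $P'_a$ has constant coefficients, we can put both operators on a large discrete torus. Then $S_a$ is the infinite-volume limit of a difference of two finite sums over eigenvalues. Indeed, $\Tr(P_a^k-P_a'^k)$ takes its infinite-volume value once the torus is large enough, it is $O(C^k)$ uniformly in the volume, and $f$ is entire. With \eqref{Wilson}, these sums are the spectral actions of two finite ISTs. They are real when $f$ is real on $\R$.

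We need two more notations. First, write $P=-(g^{\mu\nu}\nabla_\mu\nabla_\nu+E)$. Let $\mathfrak a_k(P)$ be the fibre traces of the Seeley--DeWitt coefficients, given by the same tensorial formulas as in Riemannian signature \cite{Gil}. Thus $\mathfrak a_0=r$ and $\mathfrak a_1=\tr(E+R_g/6)$, where $R_g$ is the scalar curvature. We set
\begin{equation*}
A_k=(4\pi)^{-n}\int\big(\mathfrak a_k(P)\sqrt{|g|}-\mathfrak a_k(P')\sqrt{|g'|}\big)\,dx .
\end{equation*}
Second, let $c_n=(-1)^n/\pi$, and define distributions $W_s$ on $\R$, for $s\in\Z$, by
\begin{equation}
W_s(u)=c_n\frac{u^{s-1}}{(s-1)!}\Big(\log|u|-\sum_{i=1}^{s-1}\frac1i\Big)\quad(s\geq1),\qquad W_{s-1}=W_s'\quad(s\in\Z).
\label{Ws}
\end{equation}
We put $F_k(f)=\langle W_{n-k},f\rangle$.

\begin{thm}\label{Main}
Let $f$ be a cut-off and $\Lambda\geq1$.
\begin{enumerate}
\item There are constants $C_{j\nu}$, independent of $f$ and $\Lambda$, such that
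\begin{equation}
S_a(f,\Lambda)-\sum_{j=0}^{n-1}\mu_j(f)\Lambda^{2j+2}\Big(\sum_{\nu=1}^{d-2-2j}C_{j\nu}a^{-\nu}+\frac{2c_n}{j!}A_{n-1-j}\log a\Big)
\label{Divergences}
\end{equation}
has a finite limit as $a\to0$.
\item If $f$ is balanced, then $S(f,\Lambda)=\lim_{a\to0}S_a(f,\Lambda)$ exists. Conversely, if $A_0,\dots,A_{n-1}$ are nonzero and a finite limit exists for $n$ distinct values of $\Lambda$, then $f$ is balanced.
\item For balanced $f$, the limit does not depend on the discretizations. It is invariant under linear changes of coordinates. It is also invariant under compactly supported diffeomorphisms and gauge transformations acting on $P$ alone. In both cases we assume that the transformed operators are admissible.
\item For balanced $f$ and every $N$, as $\Lambda\to\infty$,
\begin{equation}
S(f,\Lambda)=\sum_{k<N}F_k(f)A_k\Lambda^{d-2k}+O(\Lambda^{d-2N}).
\label{Expansion}
\end{equation}
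\end{enumerate}
\end{thm}

The next three chapters contain the proof. Formula \eqref{Intrinsic} expresses $S$ without any lattice.

\chapter{Uniform Resolvent Estimates}

The operators $P_a$ differ from self-adjoint ones by terms of first order, so a bound on their resolvents is not automatic. In this chapter we obtain one from the monotonicity of time along light rays. The same argument shows that the resolvent carries high frequencies in one direction only. All constants are uniform in $a\in[0,1]$.

\section{Symbols and Variable Orders}

Let $\lambda(\xi)^2=1+4a^{-2}\sum_\mu\sin^2(a\xi_\mu/2)$, with $\lambda=\langle\xi\rangle$ for $a=0$. On the Brillouin zone $\mathbb B_a=[-\pi/a,\pi/a]^d$, $\lambda$ is comparable to $\langle\xi\rangle$. The class $S^s$ consists of the families of symbols, $2\pi/a$-periodic in $\xi$, such that $|\partial_x^\alpha\partial_\xi^\beta q|\leq C_{\alpha\beta}\lambda^{s-|\beta|}$.

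Since $\lambda\geq1$ and $|\nabla\lambda|\leq1$, the metrics $\lambda^{2\iota}dx^2+\lambda^{2\iota-2}d\xi^2$, with $0\leq\iota<1/2$, satisfy H\"ormander's conditions uniformly in $a$. We use the following results from \cite[\S\S18.5--18.6]{Hor}.
\begin{itemize}
\item Products have the expansion $q\#q'=qq'+\frac1{2i}\{q,q'\}+\cdots$, where $\{q,q'\}=H_qq'=\partial_\xi q\,\partial_xq'-\partial_xq\,\partial_\xi q'$. Operators of order zero are bounded.
\item We have $\Op(q)\geq-C$ if $q\in S^1$ is a nonnegative matrix (the sharp G\aa rding inequality), or if $q\in S^2$ is a nonnegative scalar (the Fefferman--Phong inequality).
\end{itemize}
These bounds on $L^2(\R^d)$ pass to $\mathcal H_a$. Indeed, an operator with periodic symbol is a rapidly convergent sum of lattice translations with continuous coefficients. It suffices to test it on functions concentrated in shrinking neighborhoods of the sites.

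For a real scalar $m\in S^0$, we define
\begin{equation*}
\|u\|_m=\|\Op(\lambda^m)u\|+\|\Op(\lambda^{m_0})u\|,\qquad m_0=\inf m-2 .
\end{equation*}
Derivatives of $\lambda^m$ lose only powers of $\log\lambda$. The calculus with small $\iota>0$ therefore gives a parametrix of $\Op(\lambda^m)$, with leading symbol $\lambda^{-m}$. This has two standard consequences. Replacing $\lambda^m$ by $e^G\lambda^m$, with $G\in S^0$ real and scalar, gives an equivalent norm. Moreover, for $\varphi\in C_b^\infty$,
\begin{equation}
|\langle u,\varphi v\rangle|\leq C\|u\|_{m'}\|v\|_m\qquad\text{if }m+m'\geq0\text{ over }\supp\varphi .
\label{Duality}
\end{equation}

Write the symbol of $P_a$ as $p+q$, where $p=a^{-2}p_0(x,a\xi)$. The first condition of Definition \ref{Causal} implies that $p_0$ vanishes to second order at $\xi=0$, and $p_1$ to first order. Hence $p\in S^2$, $q\in S^1$, and
\begin{equation}
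|\partial_xp|\leq Cb\lambda^2,\qquad|q|+|\partial_xq|+\lambda|\partial_\xi q|\leq C(1+b\lambda).
\label{Decay}
\end{equation}
By the third condition, there is $\epsilon_0>0$ such that $|\partial_{\xi_0}p|\geq c\lambda$ wherever $|p|\leq3\epsilon_0\lambda^2$ and $\lambda\geq3/2$. We define the future and past zones
\begin{equation*}
\cN^\pm=\{|p|\leq\epsilon_0\lambda^2,\ \lambda\geq2,\ \pm\partial_{\xi_0}p>0\},\qquad\cN=\cN^+\cup\cN^- .
\end{equation*}
Cutting off in $p/\lambda^2$ and in $\lambda$, we get symbols $\sigma_\pm\in S^0$ with disjoint supports, such that $0\leq\sigma_\pm\leq1$ and $\sigma_\pm=1$ near $\cN^\pm$.

\begin{defn}
A real scalar $m\in S^0$ is a forward order if $H_pm\leq0$ on $\cN$, and if, for some $T$, it is constant near each point of $\cN\cap\{|t|\geq T\}$. It is a backward order if $-m$ is a forward order.
\end{defn}

\section{The Estimate}

\begin{thm}\label{Resolvent}
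Let $\delta>0$, and let $m$ be a forward order. There are $Z$ and $C$ such that $R_a(z)=(P_a-z)^{-1}$ exists for $\im z\geq\delta|\re z|$ and $|z|\geq Z$, and satisfies
\begin{equation*}
\|R_a(z)v\|_m\leq C|z|^{-1}\|v\|_m
\end{equation*}
for Schwartz functions $v$. The same holds in the lower half-plane for backward orders. Both statements also hold for the formal adjoint of $P_a$.
\end{thm}

\begin{demo}
The formal adjoint has the same $p$ and satisfies \eqref{Decay}. The two half-planes are symmetric. We thus only treat the first statement.

\emph{Step 1: conjugation.} Let
\begin{equation*}
G=(\sigma_+-\sigma_-)\int_0^tb,\qquad\omega=m\log\lambda-KG,\qquad W=\Op(e^\omega),
\end{equation*}
where $K$ will be large. We solve $\tilde p\#e^\omega=e^\omega\#(p+q)$ order by order, and find
\begin{equation*}
\tilde p=p+iH_p\omega+q+e,\qquad e=i\{q,\omega\}+\sum_{k=2}^{k_0}e_k .
\end{equation*}
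Each $e_k$ is a sum of products of one derivative of $p+q$ with derivatives of $\omega$ of positive order, containing $k$ derivatives in $\xi$ altogether. It has order $2-k$, up to powers of $\log\lambda$. These logarithms are absent where $m$ is locally constant, and $b$ is bounded below for $|t|\leq T$. Using \eqref{Decay}, we get
\begin{equation*}
e\in S^{1/2},\qquad|e|\leq C_K(1+b\lambda^{1/2})\quad\text{on }\cN .
\end{equation*}
Let $\tilde P=\Op(\tilde p)$. For large $k_0$, the operator $WP_a-\tilde PW$ has order at most $m_0$.

\emph{Step 2: the imaginary part.} Outside $\cN$, we have $\lambda\leq2$ or $|p|\geq\epsilon_0\lambda^2$. Hence, everywhere,
\begin{equation*}
|q+e|\leq\ell:=C_1b\lambda+C_K(1+b\lambda^{1/2}+p^2\lambda^{-3})\in S^1,
\end{equation*}
where $C_1$ does not depend on $K$. On $\cN$ we have
\begin{equation*}
H_p\omega=(H_pm)\log\lambda+m\frac{H_p\lambda}{\lambda}-Kb|\partial_{\xi_0}p|\leq(C_2-cK)b\lambda,
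\end{equation*}
where $C_2$ does not depend on $K$ either. Fix $K$ with $cK\geq C_1+C_2+1$. Then, on $\cN$ as well as outside it,
\begin{equation*}
H_p\omega+\ell\leq C(1+p^2\lambda^{-5/2}).
\end{equation*}
We apply the sharp G\aa rding inequality to $\ell-\im(q+e)$, and the Fefferman--Phong inequality to the last bound. Let $Q=\Op(p\lambda^{-5/4})$. Since $\Op(p^2\lambda^{-5/2})-Q^2$ has order $-1/2$, we obtain
\begin{equation}
\im\langle v,\tilde Pv\rangle\leq C\|v\|^2+C\|Qv\|^2 .
\label{ImPart}
\end{equation}

\emph{Step 3: the elliptic region.} The operators $Q-\Op(\lambda^{-5/4})\tilde P$ and $\Op(\lambda^{-2})\tilde P$ are bounded. We split $\tilde Pv$ into its frequencies below and above $\lambda=|z|^{1/2}$, and find
\begin{equation*}
\|Qv\|\leq|z|^{-5/8}\|(\tilde P-z)v\|+C|z|^{3/8}\|v\| .
\end{equation*}
With \eqref{ImPart}, this gives
\begin{equation*}
\im z\,\|v\|^2\leq\|(\tilde P-z)v\|\,\|v\|+C|z|^{-5/4}\|(\tilde P-z)v\|^2+C|z|^{3/4}\|v\|^2 .
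\end{equation*}
For large $z$ in the sector, we conclude that $|z|\|v\|\leq C\|(\tilde P-z)v\|$. Taking $v=Wu$, we get
\begin{equation*}
|z|\|Wu\|\leq C\|(P_a-z)u\|_m+C\|u\|_m .
\end{equation*}
The same bound holds for $|z|\|\Op(\lambda^{m_0})u\|$, because $zu=P_au-(P_a-z)u$ and $m_0+2\leq m$. We add the two and absorb the last term:
\begin{equation}
|z|\,\|u\|_m\leq C\|(P_a-z)u\|_m .
\label{Apriori}
\end{equation}

\emph{Step 4: invertibility.} Constant orders are both forward and backward. For $a>0$, the estimate with $m=0$ for $P_a-z$ and its adjoint gives invertibility, and \eqref{Apriori} applies to $u=R_av$. For $a=0$, use the adjoint estimate with $m=-s$. By the Hahn--Banach theorem, $(P-z)u=v$ has a solution in $H^s$ for each $v\in H^s$. If $s\geq2$, this solution lies in the domain of $P_0$. Thus $P_0-z$ has dense range and is bounded below, so it is invertible. If also $s\geq\sup m+3$, then \eqref{Apriori} extends to $u$ by density.
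\qed
\end{demo}

\section{Functional Calculus}

Let $\mathcal C^\pm$ be the curves $\im z=\pm\max(Z\Lambda^2,\delta|\re z|)$, oriented from left to right. We define
\begin{equation}
f_\Lambda(P_a)=\frac1{2\pi i}\Big(\int_{\mathcal C^+}-\int_{\mathcal C^-}\Big)f_\Lambda(z)R_a(z)\,dz .
\label{Cauchy}
\end{equation}
For $a>0$ this agrees with the power series. Since $f$ is entire, we may increase $Z$ whenever we need another order $m$. Theorem \ref{Resolvent} gives $\|f_\Lambda(P_a)\|\leq C$, uniformly in $a$ and $\Lambda\geq1$. On test functions, $f_\Lambda(P_a)P_a^N=\Lambda^{2N}(z^Nf)_\Lambda(P_a)$.

\begin{lem}\label{Convergence}
Let $z\in\mathcal C^\pm$, $v,v'\in C_c^\infty$ and $\varphi\in C_b^\infty$. As $a\to0$, the products $\langle v',R_av\rangle$ and $\langle R_a'^*v',\varphi R_av\rangle$ converge to their values at $a=0$.
\end{lem}

\begin{demo}
Given $\epsilon>0$, choose $u\in C_c^\infty$ with $\|(P-z)u-v\|<\epsilon$ in $\mathcal H_0$. We have $P_au\to Pu$ uniformly, with bounded supports. Hence $\|R_av-u\|\leq C\epsilon$ in $\mathcal H_a$ for all small $a\geq0$. The same applies to $R_a'^*v'$. For test functions, the claim is the convergence of Riemann sums.
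\qed
\end{demo}

\chapter{The Local Spectral Action}

We now study $\Tr(\varphi f_\Lambda(P_a))$ for a real function $\varphi\in C_c^\infty$. We will see that frequencies much larger than $\Lambda$ only detect the moments of $f$, and that the geometry comes from lower frequencies. We treat these two ranges in turn, and then match them.

Let $e_\xi(x)=e^{ix\xi}$. For a matrix-valued $\alpha\in C_c^\infty(\R^{2d})$ and $a\leq h\leq1$, we set
\begin{equation}
I_a(\alpha;h)=(2\pi h)^{-d}\int\tr\big\langle\varphi e_{\eta/h},f_\Lambda(P_a)\,\alpha(\cdot,\eta)e_{\eta/h}\big\rangle\,d\eta ,
\end{equation}
where operators act column by column. Equivalently, $I_a=\Tr(f_\Lambda(P_a)X)$, where $X$ has the kernel $(2\pi h)^{-d}\int e^{i(x-y)\eta/h}\alpha(x,\eta)\varphi(y)\,d\eta$. In all sums over $j,l\geq0$, we write $\mu_j=\mu_j(f)$ and
\begin{equation*}
\nu=d-2-2j-l .
\end{equation*}

\section{High Frequencies}

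\begin{prop}\label{High}
Let $\varepsilon=a/h$ range over a closed interval of $[0,1]$, possibly a point. Assume that $\eta\neq0$ and $\varepsilon\eta\notin2\pi\Z^d\setminus\{0\}$ on $\supp\alpha$. There are smooth functions $c_{jl}(\varepsilon)$, independent of $f$ and $\Lambda$, such that, for all $N$ and $1\leq\Lambda\leq1/h$,
\begin{equation}
I_a(\alpha;h)=\sum_{j,l<N}c_{jl}(\varepsilon)\mu_j\Lambda^{2j+2}h^{-\nu}+O\big(h^{-d}(h\Lambda)^N\big).
\label{HighFormula}
\end{equation}
\end{prop}

\begin{demo}
We may assume that $h$ is small. Let $M$ be large compared with $N$. For a smooth real phase $\phi$ and an amplitude $u$, the function $e^{-i\phi/h}h^2P_a(e^{i\phi/h}u)$ is smooth in $(x,h,\varepsilon)$, up to $h=0$ and $\varepsilon=0$. Indeed, it is $\varepsilon^{-2}$ times a finite sum of smooth terms, and this sum vanishes to second order at $\varepsilon=0$ by the first condition of Definition \ref{Causal}. Its Taylor series in $h$ is the usual WKB expansion, with the real scalar principal symbol
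\begin{equation*}
\pi_0(x,\eta)=\varepsilon^{-2}p_0(x,\varepsilon\eta).
\end{equation*}
Near $\supp\alpha$, $h\lambda(\eta/h)$ is comparable to $1$, and $\partial_{\eta_0}\pi_0\neq0$ wherever $\pi_0=0$.

By a partition of unity, we may assume that $\alpha$ depends smoothly on $\varepsilon$ and is supported close to one point $(x_*,\eta_*,\varepsilon_*)$. We may also assume that $\varphi$ is supported close to $x_*$. Indeed, integrating by parts in $\eta$, the rest of the kernel of $X$ is $O(h^\infty)$ in $C_c^\infty$. Its Fourier series shows that it is $O(h^\infty)$ in trace norm on every $\mathcal H_a$.

\emph{The elliptic case.} If $\pi_0\neq0$ on the support, successive divisions by $\pi_0$ give a bounded, compactly supported $\tilde\alpha$ with
\begin{equation*}
\alpha e_{\eta/h}=(h^2P_a)^N(\tilde\alpha e_{\eta/h})+O(h^M).
\end{equation*}
Since $f_\Lambda(P_a)(h^2P_a)^N$ has norm $O((h\Lambda)^{2N})$, we get \eqref{HighFormula} with $c_{jl}=0$.

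\emph{The characteristic case.} Now let $\pi_0$ vanish at our point, and let $\pm$ be the sign of $\partial_{\eta_0}\pi_0$ there. For $|s|\leq2s_1$, with $s_1$ small, solve
\begin{equation*}
\partial_s\phi+\pi_0(x,\partial_x\phi)=0,\qquad\phi(0,x,\eta)=x\eta .
\end{equation*}
The transport equations are linear systems along the rays of $\pi_0$, and need no self-adjointness. They give $v(s)=e^{i\phi/h}\sum_{k<M}h^k\alpha_k(s,x,\eta)$, supported on the rays issued from $\supp\alpha$, with
\begin{equation*}
v(0)=\alpha e_{\eta/h},\qquad\partial_sv=-ihP_av+O(h^{M-1}).
\end{equation*}
Take $\zeta\in C_c^\infty((-2s_1,2s_1))$, equal to $1$ on $[-s_1,s_1]$. For $z\in\mathcal C^+$, an integration by parts gives
\begin{equation}
R_av(0)=ih\int_0^\infty\zeta e^{ishz}v(s)\,ds-R_a\int_0^\infty\zeta'e^{ishz}v(s)\,ds+O(h^{M-1}|z|^{-1}).
\label{Parametrix}
\end{equation}

We claim that the second term does not contribute, because the rays never come back. The function $\pm t$ increases strictly along them. Keeping $s_1$ fixed, we shrink the supports of $\alpha$ and $\varphi$. There are then $t_1<t_2$ such that $\pm t<t_1$ on $\supp\varphi$, while $\pm t>t_2$ on $\supp v(s)$ for $s_1\leq s\leq2s_1$. As $\pi_0$ is conserved, $\varphi e_{\eta/h}$ and $v(s)$ are both microlocalized in the interior of $\cN^\pm$, at $\lambda\asymp1/h$.

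Let $\theta$ increase from $0$ to $1$ between $t_1$ and $t_2$. Then $m=M-2M\sigma_\pm\theta(\pm t)$ is a forward order. It equals $M$ where $\varphi e_{\eta/h}$ is microlocalized, and $-M$ where $v(s)$ is. By \eqref{Duality} and Theorem \ref{Resolvent},
\begin{equation*}
|\langle\varphi e_{\eta/h},R_av(s)\rangle|\leq C|z|^{-1}\|\varphi e_{\eta/h}\|_{-m}\|v(s)\|_m\leq C|z|^{-1}h^{2M},\qquad s_1\leq s\leq2s_1 .
\end{equation*}
This proves the claim. On $\mathcal C^-$ we argue in the same way with a backward order, and the main term is $-ih\int_{-\infty}^0\zeta e^{ishz}v(s)\,ds$.

Each main term is entire in $z$ and bounded in its own closed half-plane. We can thus move both contours in \eqref{Cauchy} to the real axis. With $E=h^2z$, we find
\begin{equation}
I_a(\alpha;h)=\int_\R f\Big(\frac E{h^2\Lambda^2}\Big)\tau(E)\,dE+O(h^{M-1-d}),
\label{Density}
\end{equation}
where
\begin{equation*}
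\tau(E)=(2\pi h)^{-d-1}\iint\zeta(s)e^{isE/h}\tr\langle\varphi e_{\eta/h},v(s)\rangle\,ds\,d\eta .
\end{equation*}
Write $\phi-x\eta=-sy(s,x,\eta)$. At $s=0$ we have $y=\pi_0$, so for small $s_1$ we can use $y$ as a variable in place of $\eta_0$. The phase becomes $s(E-y)$. We apply stationary phase in $(s,y)$, at fixed $x$ and $\eta'$. We then replace the lattice sum in $x$ by an integral, at a cost $O(a^\infty)$ by Poisson summation. This yields
\begin{equation*}
\tau(E)=h^{-d}\Big(\sum_{l<N}h^l\tau_l(E,\varepsilon)+O(h^N)\Big)
\end{equation*}
uniformly in $E\in\R$, where the $\tau_l$ are smooth and compactly supported. Inserting their Taylor series at $E=0$ in \eqref{Density}, we obtain \eqref{HighFormula} with $c_{jl}=\partial_E^j\tau_l(0,\varepsilon)/j!$.
\qed
\end{demo}

\section{Low Frequencies}

Fix $\psi\in C_c^\infty$ equal to $1$ near $\supp\varphi$, and $\beta\in C_c^\infty(\{|\eta|<1\})$ equal to $1$ near $0$. We define
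\begin{equation*}
T_a(h)=I_a(\psi\beta;h),\qquad A_k(\varphi)=(4\pi)^{-n}\int\varphi\,\mathfrak a_k(P)\sqrt{|g|}\,dx .
\end{equation*}

\begin{prop}\label{Low}
Fix $1<\theta_0<5/4$, and let $h=\Lambda^{-\theta_0}$ or $h=\Lambda^{-\theta_0}/2$. There are constants $t_{jl}$, the same in both cases, such that $T_0$ has the complete asymptotic expansion
\begin{equation}
T_0(h)\sim\sum_kA_k(\varphi)\langle W_{n-k},f_\Lambda\rangle+\log h\sum_{j<n}\frac{2c_n}{j!}A_{n-1-j}(\varphi)\mu_j\Lambda^{2j+2}+\sum_{j,l}t_{jl}\mu_j\Lambda^{2j+2}h^{-\nu}
\label{LowFormula}
\end{equation}
as $\Lambda\to\infty$.
\end{prop}

The proof rests on a lemma about the tip of the light cone. For a quadratic form $Q(\xi)=g^{\mu\nu}\xi_\mu\xi_\nu$ and a polynomial $q$, let
\begin{equation*}
[q]=\big(\exp(\tfrac14g_{\mu\nu}\partial_{\xi_\mu}\partial_{\xi_\nu})q\big)(0).
\end{equation*}
If $Q$ is positive, $[q]$ is the average of $q$ for the weight $e^{-Q}$.

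\begin{lem}\label{Cone}
Let $Q$ be Lorentzian and $q$ homogeneous of degree $i$. The image of the measure $q\beta\,d\xi$ under $Q$ is $\pi^n\sqrt{|g|}\,[q]W_{n+i/2}$, plus a smooth function whose derivatives have polynomial growth. The first term is absent if $i$ is odd.
\end{lem}

\begin{demo}
Let $s=n+i/2$. Since $\beta=1$ near the only critical point, stationary phase gives
\begin{equation*}
\int q\beta e^{-\mathrm i\tau Q}d\xi=(-1)^{n-1}\mathrm i\operatorname{sgn}(\tau)(\mathrm i\tau)^{-s}\pi^n\sqrt{|g|}\,[q]+O(|\tau|^{-\infty}),
\end{equation*}
where $\mathrm i=\sqrt{-1}$. The Fourier transform of $W_0=c_n\,\mathrm{p.v.}(1/u)$ is $(-1)^{n-1}\mathrm i\operatorname{sgn}\tau$. Away from $\tau=0$, that of $W_s$ is $(\mathrm i\tau)^{-s}$ times this function. The Fourier transform of the remainder is therefore the sum of a compactly supported distribution and a rapidly decreasing function.
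\qed
\end{demo}

We can now prove the proposition.

\begin{demo}
We use Seeley's parametrix. Write $e_{-\xi}Pe_\xi=Q+L_1+P$, where $Q=g^{\mu\nu}(x)\xi_\mu\xi_\nu$, and $L_1$ is a first-order operator which is linear in $\xi$. Set $r_{-1}=0$, $r_0=\psi(Q-z)^{-1}$, and
\begin{equation*}
r_l=-(Q-z)^{-1}(L_1r_{l-1}+Pr_{l-2}).
\end{equation*}
By induction, $r_l=\sum_{k\leq2l}q_{lk}(x,\xi)(Q-z)^{-k-1}$, where $q_{lk}$ is a homogeneous polynomial of degree $2k-l$ in $\xi$. On $\supp\varphi$ it does not depend on $\psi$.

On the contours, $|Q-z|\geq c\Lambda^2$. For $|\xi|\leq1/h$, we deduce that
\begin{equation*}
|r_l|\leq C\Lambda^{-2}(h^3\Lambda^4)^{-l}\leq C\Lambda^{-2-l/4},
\end{equation*}
and each derivative in $x$ costs at most $C(h\Lambda)^{-2}$. Therefore $(P-z)(e_\xi\sum_{l<N}r_l)-\psi e_\xi$ is smaller than any given power of $1/\Lambda$ when $N$ is large. Theorem \ref{Resolvent} and Cauchy's formula then give
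\begin{equation*}
T_0(h)\sim(2\pi)^{-d}\sum_{l,k}\frac{(-1)^k}{k!}\iint\varphi(x)\beta(h\xi)\tr q_{lk}(x,\xi)\,f_\Lambda^{(k)}(Q)\,d\xi\,dx .
\end{equation*}

In Riemannian signature, the same recursion with $f(u)=e^{-u}$ computes the heat coefficients \cite{Gil}, so that $\sum_k[\tr q_{2j,k}]/k!=\mathfrak a_j(P)$. Both sides are rational in $g^{\mu\nu}$ and polynomial in the remaining jets of the coefficients. The identity thus holds in every signature.

We rescale $\xi=\eta/h$ and apply Lemma \ref{Cone}, which is uniform in $x$. Since $W_s'=W_{s-1}$, we get
\begin{equation*}
T_0(h)\sim\sum_lh^{l-d}\big\langle A_{l/2}(\varphi)W_{n-l/2}+\rho_l,\ f_\Lambda(\cdot/h^2)\big\rangle .
\end{equation*}
The first term is absent for odd $l$. The $\rho_l$ are fixed smooth functions with derivatives of polynomial growth. Their Taylor series at $0$ give the last sum in \eqref{LowFormula}. The other two sums come from the scaling of \eqref{Ws}: $W_s$ is homogeneous of degree $s-1$ for $s\leq0$, while for $s\geq1$,
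\begin{equation*}
h^{2-2s}W_s(h^2u)=W_s(u)+2c_n\frac{u^{s-1}}{(s-1)!}\log h .
\end{equation*}
\qed
\end{demo}

\section{Matching the Two Ranges}

\begin{thm}\label{Local}
The first statement of Theorem \ref{Main} holds with $\Tr(\varphi f_\Lambda(P_a))$ and $A_k(\varphi)$ in place of $S_a$ and $A_k$. If $f$ is balanced, then
\begin{equation}
\lim_{a\to0}\Tr(\varphi f_\Lambda(P_a))=\lim_{h\to0}T_0(h)=:\TR(\varphi f_\Lambda(P)),
\label{TR}
\end{equation}
and this quantity has the asymptotic expansion $\sum_kF_k(f)A_k(\varphi)\Lambda^{d-2k}$. It is invariant under the transformations listed in Theorem \ref{Main}, acting on both $P$ and $\varphi$.
\end{thm}

\begin{demo}
\emph{Step 1: the coefficients.} Let $\dot\beta=-\eta\cdot\nabla\beta$, which vanishes near $0$. We have
\begin{equation}
-h\partial_hT_a(h)=I_a(\psi\dot\beta;h).
\label{Flow}
\end{equation}
Proposition \ref{High} applies to the right side for all $\varepsilon\in[0,1]$. Let $c_{jl}$ be its coefficients.

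Take $h=\Lambda^{-\theta_0}$ with $\theta_0$ irrational. We can expand $T_0(h/2)-T_0(h)$ by \eqref{LowFormula}, or by integrating \eqref{Flow}. The monomials $\Lambda^{2j+2}h^{-\nu}$ are distinct powers of $\Lambda$, whose exponents tend to $-\infty$. Comparing their coefficients, we find
\begin{equation}
c_{jl}(0)\mu_j=\nu\,t_{jl}\mu_j\quad(\nu\neq0),\qquad c_{jl}(0)\mu_j=-\frac{2c_n}{j!}A_{n-1-j}(\varphi)\mu_j\quad(\nu=0).
\label{Match}
\end{equation}

\emph{Step 2: the limit $a\to0$ at fixed $\Lambda$.} Fourier inversion on the lattice gives
\begin{equation}
\Tr(\varphi f_\Lambda(P_a))=(2\pi)^{-d}\int_{\mathbb B_a}\tr\langle\varphi e_\xi,f_\Lambda(P_a)\psi e_\xi\rangle\,d\xi ,
\label{Plancherel}
\end{equation}
with a periodic integrand. Choose $\beta_\infty\in C_c^\infty(\R^d\setminus2\pi\Z^d)$ whose periodization equals $1-\beta$ on $[-\pi,\pi]^d$. Then
\begin{equation}
\Tr(\varphi f_\Lambda(P_a))=T_a(1)+\int_a^1I_a(\psi\dot\beta;h)\frac{dh}h+I_a(\psi\beta_\infty;a).
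\label{Three}
\end{equation}
The first term converges by Lemma \ref{Convergence}. By Proposition \ref{High} with $\varepsilon=1$, the last one is a linear combination of the $\mu_j\Lambda^{2j+2}a^{-\nu}$ with $\nu\geq0$, plus $O(a)$.

In the integrand of the second term, subtract the terms of \eqref{HighFormula} with $\nu\geq0$. What remains is $O(h)$ uniformly in $a$, and converges for each fixed $h$ by Lemma \ref{Convergence}. Its integral therefore converges. The subtracted terms contribute $\mu_j\Lambda^{2j+2}$ times
\begin{equation*}
\int_a^1c_{jl}(a/h)h^{-\nu}\frac{dh}h=a^{-\nu}\int_a^1c_{jl}(\varepsilon)\varepsilon^{\nu-1}d\varepsilon=
\begin{cases}
Ca^{-\nu}-c_{jl}(0)/\nu+O(a)&\text{if }\nu>0,\\
-c_{jl}(0)\log a+C+O(a)&\text{if }\nu=0 .
\end{cases}
\end{equation*}
With \eqref{Match}, this proves the first claim. Now $\nu\geq0$ forces $j<n$, so all these terms vanish if $f$ is balanced. The limit of \eqref{Three} is then $T_0(1)+\int_0^1I_0(\psi\dot\beta;h)\,dh/h$. This proves \eqref{TR}.

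\emph{Step 3: large $\Lambda$.} Let $f$ be balanced and $h=\Lambda^{-\theta_0}$. We integrate \eqref{Flow} from $0$ to $h$, using \eqref{HighFormula} with $N>d$:
\begin{equation*}
\TR(\varphi f_\Lambda(P))-T_0(h)\sim-\sum_{j\geq n,\ l}\frac{c_{jl}(0)}\nu\mu_j\Lambda^{2j+2}h^{-\nu}.
\end{equation*}
By \eqref{Match}, this cancels the last sum in \eqref{LowFormula}. The second sum there vanishes. Finally, the vanishing moments give $\langle W_{n-k},f_\Lambda\rangle=F_k(f)\Lambda^{d-2k}$.

\emph{Step 4: invariance.} Let $U$ implement one of our transformations. It is bounded and invertible on $L^2$ and preserves $C_c^\infty$, so $f_\Lambda(UPU^{-1})=Uf_\Lambda(P)U^{-1}$. We have $T_0(h)=\Tr(f_\Lambda(P)X_h)$, with $X_h=\psi\,\beta(-ih\partial)\,\varphi$.

By the invariance of the semiclassical calculus \cite[Ch.~9, 14]{Zw}, $UX_hU^{-1}$ is again a compactly microlocalized semiclassical operator with compactly supported kernel. Microlocally near the zero section, it is the multiplication by $\tilde\varphi=U\varphi U^{-1}$. Let $\tilde X_h$ be the operator which defines $\TR(\tilde\varphi f_\Lambda(UPU^{-1}))$. Then $UX_hU^{-1}-\tilde X_h$ is, up to $O(h)$ in trace norm, a finite sum of operators covered by Proposition \ref{High}, multiplied by nonnegative powers of $h$. For balanced $f$, only terms with $\nu\leq-2$ occur in \eqref{HighFormula}. The two limits are thus equal. The case $U=1$ shows that they do not depend on $\psi$ or $\beta$.
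\qed
\end{demo}

\chapter{The Continuum Limit}

The operators $f_\Lambda(P_a)$ and $f_\Lambda(P'_a)$ differ everywhere, because light rays carry the perturbation to infinity. We show here that the distant region adds no divergence and nothing to the asymptotic expansion. The main theorem will follow.

\section{The Exterior Region}

\begin{prop}\label{Far}
There is a compact set $\mathcal K$ with the following property. Let $\varphi\in C_c^\infty$ be equal to $1$ near $\mathcal K$, and let $f$ be any cut-off. Then
\begin{equation*}
Y_a(\varphi)=\Tr\big((1-\varphi)(f_\Lambda(P_a)-f_\Lambda(P'_a))\big)
\end{equation*}
has a limit $Y_0(\varphi)$ as $a\to0$, and $Y_0(\varphi)=O(\Lambda^{-\infty})$. Moreover, $Y_0(\varphi)\to0$ at fixed $\Lambda$ when $\varphi\to1$ pointwise, staying bounded in $C_b^\infty$.
\end{prop}

\begin{demo}
Let $\Delta_a=P_a-P'_a$, and choose a real $\psi_0\in C_c^\infty$ such that $\psi_0\Delta_a=\Delta_a\psi_0=\Delta_a$. We have $R_a-R'_a=-R_a\Delta_aR'_a$. Using the cyclicity of the trace and Fourier inversion as in \eqref{Plancherel}, we get
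\begin{equation}
\Tr\big((1-\varphi)(R_a-R'_a)\big)=-(2\pi)^{-d}\int_{\mathbb B_a}y_a\,d\xi,\qquad y_a=\tr\big\langle R_a'^*\Delta_a^*e_\xi,(1-\varphi)R_a\psi_0e_\xi\big\rangle .
\label{FarFormula}
\end{equation}
The two vectors in this product travel in opposite directions along the rays. We construct orders which express this, say for $z\in\mathcal C^+$.

Take $\psi_1\in C_c^\infty$, with $0\leq\psi_1\leq1$, equal to $1$ near $\supp\psi_0$ and wherever the two symbols differ. Let $|t|<T$ on its support. Choose $\rho(x')\geq0$, equal to $0$ over $\supp\psi_1$ and to $T+1$ for large $|x'|$. We take its gradient so small that $|H_p\rho|\leq|H_pt|$ on $\cN$, for both operators. Let $\theta$ increase from $0$ to $1$ between $-T-1$ and $-T$, and put $\theta_\pm=\theta(\pm t-\rho)$. We define
\begin{equation*}
\begin{aligned}
k&=\psi_1+(1-\psi_1)(\sigma_+\theta_++\sigma_-\theta_-),&\qquad m&=M-2Mk,\\
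k'&=\psi_1+(1-\psi_1)(\sigma_+\theta_-+\sigma_-\theta_+),&m'&=M-2Mk'.
\end{aligned}
\end{equation*}
The $\sigma_\pm$ can be chosen the same for both operators on $\supp(1-\psi_1)$. Near $\cN^\pm$ we have $k=\theta_\pm$ and $k'=\theta_\mp$. Hence $m$ is a forward order and $m'$ is a backward order. Both equal $-M$ over a neighborhood of $\supp\psi_0$.

The set $\mathcal K=\supp\psi_1\cup\supp(\theta_+\theta_-)$ is compact. Outside it $kk'=0$, and therefore $m+m'\geq0$. By \eqref{Duality} and Theorem \ref{Resolvent}, for $\xi\in\mathbb B_a$,
\begin{equation}
|y_a|\leq C|z|^{-2}\|\Delta_a^*e_\xi\|_{-M}\|\psi_0e_\xi\|_{-M}\leq C|z|^{-2}\langle\xi\rangle^{2-2M}.
\label{FarBound}
\end{equation}
On $\mathcal C^-$ we exchange $m$ and $m'$. The bound is uniform in $a$, and for $\varphi$ bounded in $C_b^\infty$.

Since $\Delta_a^*e_\xi\to\Delta_0^*e_\xi$ in $C_c^\infty$, Lemma \ref{Convergence} gives $y_a\to y_0$ pointwise. We integrate \eqref{FarFormula} against $f_\Lambda(z)$ and use dominated convergence, which proves that $Y_0$ exists. As $\varphi\to1$, we have $y_0\to0$ pointwise, so $Y_0(\varphi)\to0$.

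Finally, let $\Lambda\to\infty$. The region $|\xi|\geq\Lambda^{1/2}$ contributes an arbitrarily high power of $1/\Lambda$, by \eqref{FarBound}. In the other region we use
\begin{equation*}
R_0=-\sum_{j<M}z^{-j-1}P^j+z^{-M}R_0P^M
\end{equation*}
on the test function $\psi_0e_\xi$. Since $P$ is local, $1-\varphi$ annihilates the sum. The remainder is $O((\langle\xi\rangle^2/|z|)^M)=O(\Lambda^{-M})$.
\qed
\end{demo}

\section{Proof of the Main Theorem}

\begin{demo}
For a real $\varphi$ as in Proposition \ref{Far}, we write
\begin{equation*}
S_a=\Tr(\varphi f_\Lambda(P_a))-\Tr(\varphi f_\Lambda(P'_a))+Y_a(\varphi).
\end{equation*}
The difference of the coefficients $A_k(\varphi)$ of $P$ and $P'$ is $A_k$. Theorem \ref{Local} and Proposition \ref{Far} now give the first statement, the existence of the limit for balanced $f$, and the expansion \eqref{Expansion}.

If $S_a$ has a finite limit, the coefficient of $\log a$ in \eqref{Divergences} vanishes. This coefficient is $\Lambda^2$ times a polynomial of degree at most $n-1$ in $\Lambda^2$. If it vanishes at $n$ values of $\Lambda$, then $\mu_jA_{n-1-j}=0$ for all $j<n$. This proves the converse in the second statement.

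For balanced $f$, we let $a\to0$ and then $\varphi\to1$:
\begin{equation}
S(f,\Lambda)=\lim_{\varphi\to1}\Big(\TR(\varphi f_\Lambda(P))-\TR(\varphi f_\Lambda(P'))\Big).
\label{Intrinsic}
\end{equation}
The right side does not involve the discretizations. A linear change of coordinates preserves the way in which $\varphi$ tends to $1$. A compactly supported transformation fixes $\varphi$, once $\varphi=1$ on a large enough ball. The third statement thus follows from the invariance in Theorem \ref{Local}.
\qed
\end{demo}

\chapter{Gravity and the Standard Model}

We now take $d=4$, and two admissible Dirac operators \eqref{Dirac} which agree outside a compact set. We discretize them by \eqref{Wilson}. To compensate for the factor $\mathbb C^2$, we set
\begin{equation*}
\mathcal S_a(\Lambda)=\tfrac12\Tr\big(f(D_a^2/\Lambda^2)-f(D_a'^2/\Lambda^2)\big).
\end{equation*}
The symbol $\int_{\mathrm{rel}}\mathcal L$ denotes the integral of $\mathcal L\sqrt{|g|}$, with the same density for the background subtracted.

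\section{Even Cut-offs and the Einstein--Hilbert Action}

\begin{cor}
Let $D$ and $D'$ be pure spin Dirac operators, and let $f$ be an even cut-off with $\mu_0\neq0$, such as a Gaussian. If $\int_{\mathrm{rel}}R_g\neq0$, then $\mathcal S_a(\Lambda)$ diverges as $a\to0$, for every $\Lambda\geq1$. In all cases, however,
\begin{equation*}
\lim_{a\to0}\big(4\mathcal S_a(\Lambda)-\mathcal S_a(2\Lambda)\big)=\frac{\mu_0\log2}{6\pi^3}\,\Lambda^2\int_{\mathrm{rel}}R_g+O(\Lambda^{-2}).
\end{equation*}
\end{cor}

\begin{demo}
The Lichnerowicz formula gives $\mathfrak a_1(D^2)=-R_g/3$. As $\mu_1=0$, the coefficient of $\log a$ in $\mathcal S_a$ is $-\mu_0\Lambda^2(24\pi^3)^{-1}\int_{\mathrm{rel}}R_g$. This proves the divergence.

The combination in the statement is the action for $\tilde f(u)=4f(u)-f(u/4)$, which is even and balanced. Since $W_2$ and $W_0$ are odd, $F_0(\tilde f)=F_2(\tilde f)=0$. A change of variable gives $F_1(\tilde f)=-8\mu_0\log2/\pi$. We conclude with \eqref{Expansion}.
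\qed
\end{demo}

The divergence already occurs over Minkowski space $\eta$. For $g=\Omega^2\eta$, with $\Omega>0$ and $\Omega-1\in C_c^\infty$, we have $\int_{\mathrm{rel}}R_g=6\int\eta^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\Omega\,dx$, which is nonzero for suitable $\Omega$. This establishes the conjecture of \cite[Ch.~6]{Bizi} for our lattices.

\section{Gauge and Higgs Fields}

For a balanced cut-off, the first three coefficients are
\begin{equation*}
F_0=\frac1\pi\int f(u)\,u\log|u|\,du,\qquad F_1=\frac1\pi\int f(u)\log|u|\,du,\qquad F_2=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(u)}u\,du .
\end{equation*}
They take the place of the moments which appear in the Euclidean theory. They can have arbitrary real values. Indeed, the five distributions $1$, $u$, $u\log|u|$, $\log|u|$ and $\mathrm{p.v.}(1/u)$ are linearly independent, and polynomials times a fixed Gaussian are dense in the Schwartz space.

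\begin{cor}
Let the finite space have dimension $N_F$, and let $\mathbb F_{\mu\nu}$ be the gauge curvature. If $f$ is balanced, then
\begin{equation*}
\begin{aligned}
\lim_{a\to0}\mathcal S_a(\Lambda)=\frac1{16\pi^2}\int_{\mathrm{rel}}\Big\{&4N_FF_0\Lambda^4-F_1\Lambda^2\Big(\frac{N_F}3R_g+4\tr\Phi^2\Big)\\
&+F_2\tr\Big(-\frac23\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}+2\nabla_\mu\Phi\nabla^\mu\Phi+2\Phi^4+\frac13R_g\Phi^2\Big)\\
&+\frac{N_FF_2}{360}\big(5R_g^2-8R_{\mu\nu}R^{\mu\nu}-7R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big)\Big\}+O(\Lambda^{-2}),
\end{aligned}
\end{equation*}
where all contractions use the Lorentzian metric.
\end{cor}

\begin{demo}
We have $D^2=-(\nabla^\mu\nabla_\mu+E)$, with
\begin{equation*}
E=-\tfrac14R_g+\tfrac12\gamma^\mu\gamma^\nu\otimes\mathbb F_{\mu\nu}-i\gamma^\mu\chi_M\otimes\nabla_\mu\Phi-\Phi^2 .
\end{equation*}
Let $\Omega_{\mu\nu}$ be the curvature of $\nabla$. Up to a divergence, which does not contribute to $\int_{\mathrm{rel}}$, we have \cite{Gil}
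\begin{equation*}
360\,\mathfrak a_2=\tr\big(60R_gE+180E^2+30\Omega_{\mu\nu}\Omega^{\mu\nu}+5R_g^2-2R_{\mu\nu}R^{\mu\nu}+2R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big).
\end{equation*}
Taking the spinor traces, we find
\begin{equation*}
\begin{aligned}
\tr E&=-N_FR_g-4\tr\Phi^2,\\
\tr E^2&=4\tr(\tfrac14R_g+\Phi^2)^2-2\tr\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}+4\tr\nabla_\mu\Phi\nabla^\mu\Phi,\\
\tr\Omega_{\mu\nu}\Omega^{\mu\nu}&=4\tr\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}-\tfrac12N_FR_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
\end{aligned}
\end{equation*}
It remains to substitute these expressions in \eqref{Expansion}.
\qed
\end{demo}

The fluctuated Dirac operator of the Standard Model IST \cite[Ch.~7--8]{Bizi} has the form \eqref{Dirac}, with $\Phi=D_F+H+J_FHJ_F^{-1}$. For the signs selected there, $\mathbb F$ and $\Phi$ are anti-Hermitian. Choose $F_1>0>F_2$. The gauge and Higgs kinetic terms then have their physical signs, and the potential has a positive quartic part and a negative quadratic part. Since $g$ is mostly minus, the sign of the curvature term corresponds to a positive Newton constant. The same trace thus yields the bosonic sector of that model together with gravity.

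\chapter{Conclusion}

The divergence pointed out in \cite{Bizi} is real, and subtracting a background does not remove it. It is, however, carried entirely by the first $d/2$ moments of the cut-off function. When these vanish, the spectral actions of finite indefinite triples converge, first in the volume and then in the spacing, to a covariant Lorentzian functional. By Theorem \ref{Main}, a real cut-off which works for all our geometries has to change sign.

Our hypotheses leave several questions open. We have worked on $\R^d$, with a global time function and a geometry which flattens as $|t|\to\infty$. Other topologies call for irregular lattices. On closed spacetimes light rays can return, and the proof of Proposition \ref{High} does not apply. Our lattice operators also recover gauge covariance and the order one condition only as $a\to0$. Finally, the action is classical. Since it is now a limit of traces of finite matrices, it would be interesting to use those matrices to define an integral over Lorentzian Dirac operators.

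\end{document}
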